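\documentclass[a4paper,10pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}
\usepackage[DIV=10]{typearea}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz-cd}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{exam}[subsection]{Example}
\newtheorem{constr}[subsection]{Construction}
\numberwithin{equation}{subsection}

\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbF}{\mathbb{F}}
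\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Perf}{\mathbf{Perf}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Spt}{\mathrm{Spt}}
\newcommand{\Cat}{\mathrm{Cat}^{\mathrm{perf}}_{\infty}}
\newcommand{\Catk}{\mathrm{Cat}^{\mathrm{perf}}_{\infty,k}}
\newcommand{\Funex}{\mathrm{Fun}^{\mathrm{ex}}}
\newcommand{\Cur}{\mathrm{Cur}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\gr}{\mathrm{gr}}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Cofib}{Cofib}
\DeclareMathOperator{\maps}{maps}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{$\mathbb{A}^1$-invariance of arbitrary localizing invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sosnilo proved that finitary localizing invariants become $\bbA^1$-invariant after inverting $p$ in characteristic $p$, and modulo $l$ when $l$ is invertible. He expected the second statement to hold beyond the finitary case. We prove it for all localizing invariants. More generally, over any commutative ring spectrum we determine all coefficient spectra that make every localizing invariant, or every finitary one, $\bbA^1$-invariant. We also show that an individual localizing invariant is $\bbA^1$-invariant if and only if it is unchanged by tensoring with one trivial square-zero extension. For finitary invariants the dual numbers suffice.
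\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Algebraic K-theory can tell a singular ring from the polynomial ring over it, but it loses this ability when one takes coefficients away from the characteristic. This was discovered by Weibel \cite{Wei} and extended to dg-categories by Tabuada \cite{Tab}. It turns out to be a general feature of localizing invariants, and the goal of this paper is to find its exact extent.

Fix a commutative ring spectrum $k$. A {\it $k$-localizing invariant} is a functor $E$ from small $k$-linear idempotent complete stable $\infty$-categories to spectra which turns exact sequences into fiber sequences. It is {\it finitary} if it commutes with filtered colimits. Put
\[
NE(\sC) := \Cofib\big(E(\sC)\to E(\sC[s])\big),\qquad \sC[s] := \sC\otimes_k\Perf_{k[s]}.
\]
We call $E$ {\it $\bbA^1$-invariant} if $NE(\sC)\simeq 0$ for all $\sC$. Our starting point is the following result.

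\begin{thm}[Sosnilo \cite{Sos}]\label{thm:sosnilo}
Suppose that $k$ is connective and $E$ is finitary.
\begin{enumerate}
\item If $p=0$ in $\pi_0(k)$, then $E[\frac1p]$ is $\bbA^1$-invariant.
\item If $l$ is invertible in $\pi_0(k)$, then $E/l$ is $\bbA^1$-invariant.
\end{enumerate}
\end{thm}

Sosnilo points out that (1) fails for $TC$, which is not finitary, and he expects (2) to hold more generally.

\subsection{Removing the hypotheses}
Our first result confirms this expectation. It also moves the hypotheses of both statements from the base to the category $\sC$.

\begin{thm}[Section~\ref{sec:integers}]\label{thm:A}
Let $k$ be a commutative ring spectrum, $E$ a $k$-localizing invariant and $m$ a positive integer.
\begin{enumerate}
\item If $m$ acts invertibly on $\sC$, then it acts invertibly on $NE(\sC)$.
\item If $E$ is finitary, then $NE(\sC)[\frac1m]\simeq NE(\sC[\frac1m])$ for every $\sC$.
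\end{enumerate}
\end{thm}

\subsection{All coefficients}
Both parts of Theorem~\ref{thm:sosnilo} say that $F\otimes E$ is $\bbA^1$-invariant for a particular spectrum $F$. We determine all such $F$. The answer is given by the spectra of {\it curves on K-theory}
\[
\Cur_n(k) := \Fib\big(K(k[z]/z^n)\to K(k)\big),\qquad \Cur_\infty(k) := \varprojlim_n \Cur_n(k).
\]

\begin{thm}[Section~\ref{sec:curves}]\label{thm:B}
Let $k$ be a commutative ring spectrum and $F$ a spectrum.
\begin{enumerate}
\item $F\otimes E$ is $\bbA^1$-invariant for every $k$-localizing invariant $E$ if and only if $F\otimes\Cur_\infty(k)\simeq0$.
\item $F\otimes E$ is $\bbA^1$-invariant for every finitary $k$-localizing invariant $E$ if and only if $F\otimes\Cur_n(k)\simeq0$ for all $n<\infty$.
\end{enumerate}
\end{thm}

This explains why the two halves of Theorem~\ref{thm:sosnilo} behave differently: reduction modulo $l$ commutes with inverse limits, and inverting $p$ does not. Over a connective base the conditions can be expressed in terms of $k$ itself.

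\begin{thm}[Section~\ref{sec:connective}]\label{thm:C}
Suppose that $k$ is connective and nonzero.
\begin{enumerate}
\item $F\otimes E$ is $\bbA^1$-invariant for every $E$ if and only if $F\otimes\bbQ\simeq0$ and $F/p\otimes K(k^\wedge_p)\simeq0$ for all primes $p$.
\item $F\otimes E$ is $\bbA^1$-invariant for every finitary $E$ if and only if $F\otimes k\simeq0$ and the map $F\otimes K(k)\to F\otimes K(\pi_0(k))$ is an equivalence.
\end{enumerate}
\end{thm}

For example, fix a prime $p$, let $T(0)=\bbS[\frac1p]$, and for $n\ge1$ let $T(n)$ be the telescope of a $v_n$-self map of a finite $p$-local spectrum of type $n$.

\begin{cor}\label{cor:table}
For $k$ connective and nonzero, $L_{T(n)}E$ is $\bbA^1$-invariant for all $E$ in the indicated class exactly under the following conditions.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 & \text{finitary invariants} & \text{all invariants}\\ \hline
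n=0 & k[\frac1p]\simeq0 & \text{never}\\
n=1 & T(1)\otimes k\simeq0 & k^\wedge_p[\frac1p]\simeq0\\
n\ge2 & T(n-1)\otimes k\simeq0 & T(n-1)\otimes k\simeq0
\end{array}
\]
\end{cor}

\subsection{One invariant at a time}
There is also a criterion for an individual $E$. It shows that $\bbA^1$-invariance is an infinitesimal condition. Write $\bbS\oplus\bbS^d$ for the trivial square-zero extension of $\bbS$ by $\bbS^d=\Sigma^d\bbS$.

\begin{thm}[Section~\ref{sec:square-zero}]\label{thm:D}
Let $E$ be a $k$-localizing invariant and $d$ an integer. Suppose that $d$ is odd or that $E$ is finitary. Then $E$ is $\bbA^1$-invariant if and only if
\[
E(\sC)\to E(\sC\otimes\Perf_{\bbS\oplus\bbS^d})
\]
is an equivalence for every $\sC$.
\end{thm}

For $d=0$ the test ring is the ring of dual numbers. In this case the finitary hypothesis cannot be dropped (Example~\ref{ex:TP}).

\subsection{Earlier work}
Ramzi, Sosnilo and Winges \cite{RSW}, using work of Efimov, showed that a localizing invariant which preserves $\aleph_1$-filtered colimits factors through the universal finitary one. See \cite{Efi} for the version over a base. Hence Theorem~\ref{thm:sosnilo}(2) is known for such invariants.

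Efimov \cite{Efi} also computed the maps from the reduced motive of the affine line to the motive of a connective ring $k$. They form the spectrum $\Omega\Cur_\infty(k)$, which is $TR(k)$ by McCandless \cite{McC}. He deduced that $NK(k)$ is a $TR(k)$-module. Our Proposition~\ref{prop:retract} is modelled on this result, and its use of lax limits is inspired by his work on the K-theory of inverse limits. Our proofs do not go through localizing motives, and they need no accessibility assumption on $E$.

Burghardt \cite{Bur} proved an analogue of Theorem~\ref{thm:A}(1) for non-$\bbA^1$-invariant motivic spectra over a derived scheme. For K-theory itself, the positive statement in the finitary $n=1$ entry of Corollary~\ref{cor:table} comes from \cite{BCM} and \cite{LMMT}. We use \cite{LMMT} in its proof.

\subsection{Outline of the proof}
Let $\sN$ be the $\infty$-category of finite spectra $V$ with a nilpotent endomorphism $t$. A unit $u(z)\in\pi_0(k)[\![z]\!]$ defines an automorphism $u(st)$ of $V\otimes k[s]$, natural in $V$, and therefore a map
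\[
\beta(u)\colon \Sigma E(\sC\otimes\sN)\to NE(\sC).
\]
For $u=1-z$ this is the classical formula for the isomorphism $\mathrm{Nil}_0\simeq NK_1$ \cite[Chapter~XII]{Bass}. Varying $u$ replaces the action of Witt vectors used in \cite{Sti,Wei,Tab,Sos}. There, power series are reached from polynomials by continuity, which requires $E$ to be finitary. Here they act from the start.

We prove that $\beta(1-z)$ has a section for every $E$. Theorem~\ref{thm:A}(1) follows by extracting an $m$-th root of $1-z$. For Theorem~\ref{thm:B} we factor $\beta(1-z)$ through $\Cur_\infty(k)$, using a mapping telescope built from categories. For Theorem~\ref{thm:D} we replace the square-zero extension by a free algebra, following Land and Tamme \cite{LT}. We then move its generator to degree $0$ by tensoring with a periodic ring.

\subsection{Structure of the paper}
Section~\ref{sec:reminder} collects formal properties of localizing invariants. In Section~\ref{sec:nil} we construct the maps $\beta(u)$, and in Section~\ref{sec:integers} we deduce Theorem~\ref{thm:A}. Sections~\ref{sec:curves} and~\ref{sec:connective} contain the classification of coefficients. Section~\ref{sec:square-zero} treats square-zero extensions and depends only on the first two sections.

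\subsection*{Notations \& Conventions}
\begin{itemize}
\item $\Cat$ is the $\infty$-category of small idempotent complete stable $\infty$-categories, and $\Catk$ is that of $\Perf_k$-modules in it. The letter $\sC$ always denotes an object of $\Catk$.
\item Undecorated tensor products are over $\bbS$. For an $\mathbb{E}_1$-ring $R$ we write $\sC\otimes R$ for $\sC\otimes\Perf_R$, and similarly over $k$.
\item $\bbS[z]/z^n$ is the suspension spectrum of the pointed commutative monoid $\{0,1,z,\dots,z^{n-1}\}$ with $z^n=0$. For $n=\infty$ we read it as $\bbS[z]=\Sigma^\infty_+\mathbb{N}$, which is free as an $\mathbb{E}_1$-ring. We put $k[z]/z^n=k\otimes\bbS[z]/z^n$, $\sC[z]/z^n=\sC\otimes\bbS[z]/z^n$ and $\sC[\frac1m]=\sC\otimes\bbS[\frac1m]$.
\item $\bbS[x_e]$ is the free $\mathbb{E}_1$-ring on a generator $x$ of degree $e\in\bbZ$.
\item $K$ is nonconnective K-theory.
\end{itemize}

\section{Reminder on localizing invariants}\label{sec:reminder}

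We use the following standard facts (see \cite{BGT} and \cite[Section~1]{Sos}). Tensoring with a fixed category preserves exact sequences and colimits. So $E(\sC\otimes-)$ is a localizing invariant on $\Cat$, and it is finitary if $E$ is. Every localizing invariant satisfies {\it additivity}: a fiber sequence of functors $G'\to G\to G''$ gives $E(G)\simeq E(G')+E(G'')$.

\subsection{}
An automorphism $a$ of a $k$-linear exact functor $\sC\to\sC'$ gives a loop in the space of maps $E(\sC)\to E(\sC')$. Translating it to a loop based at zero, we get a map
\[
[a]\colon\Sigma E(\sC)\to E(\sC'),
\]
and $[ab]=[a]+[b]$. In particular, a unit $u$ of $\pi_0(k)[z]/z^n$ defines $[u]\colon\Sigma E(\sC)\to E(\sC[z]/z^n)$. This construction is part of an action of K-theory.

\begin{lem}\label{lem:action}
For any $k$-localizing invariant $E$ there is a map
\[
K(\sD)\otimes E(\sC)\to E(\sC\otimes\sD),
\]
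natural in $\sD\in\Cat$ and in $\sC$, whose restriction along $\Sigma^\infty_+\sD^\simeq\to K(\sD)$ sends $d\in\sD^\simeq$ to $E(-\otimes d)$.
\end{lem}
\begin{proof}
This is the universal property of K-theory \cite{BGT}. We recall why it needs no finitary hypothesis. Let $G(\sD)$ be the spectrum of natural transformations $E\to E(-\otimes\sD)$, formed in a larger universe. Then $G$ is localizing and receives a natural map from $\Sigma^\infty\sD^\simeq$. Additivity gives $|G(S_\bullet\sD)|\simeq\Sigma G(\sD)$, so this map extends over connective K-theory
\[
K^{\mathrm{cn}}(\sD)=\colim_n\Omega^n\Sigma^\infty|(S^{n}_\bullet\sD)^\simeq|.
\]
Let $\mathrm{Calk}(\sD)$ be the idempotent completion of $\mathrm{Ind}(\sD)^{\aleph_1}/\sD$. The Eilenberg swindle gives $G(\mathrm{Calk}(\sD))\simeq\Sigma G(\sD)$. So the map extends further over $K(\sD)=\colim_n\Omega^nK^{\mathrm{cn}}(\mathrm{Calk}^n(\sD))$.
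\end{proof}

\begin{rem}\label{rem:module}
Let $R$ be a $k$-algebra such that $\sC\to\sC\otimes_kR$ is an equivalence, for instance $R=k$. Then $E(\sC)$ is a retract of $K(R)\otimes E(\sC)$. To see this, compose the map of Lemma~\ref{lem:action} with $\sC\otimes R\to\sC\otimes_kR$.
\end{rem}

\begin{lem}\label{lem:contraction}
Let $E$ be $\bbA^1$-invariant. Then the evaluation maps $\ev_0,\ev_1\colon E(\sC[s])\to E(\sC)$ are homotopic. Moreover, $E(\sC)\to E(\sC\otimes R)$ is an equivalence for $R=\bbS[z]/z^n$ and for $R=\bbS[x_e]$.
\end{lem}
\begin{proof}
Both evaluations are left inverse to the equivalence $E(\sC)\to E(\sC[s])$. Define $h\colon R\to R\otimes\bbS[s]$ by $z\mapsto sz$, respectively $x\mapsto sx$. Then $\ev_1h$ is the identity, and $\ev_0h$ is the composite $R\to\bbS\to R$.
\end{proof}

\section{Nilpotent endomorphisms and power series}\label{sec:nil}

For $1\le n\le\infty$ let $\sN_n\subset\Mod_{\bbS[t]/t^n}$ be the thick subcategory generated by the module $\bbS=\bbS[t]/t$. Then $\sN:=\sN_\infty$ is the $\infty$-category of finite spectra with a nilpotent endomorphism. Restriction of scalars gives functors $f\colon\sN_n\to\sN_{n'}$ for $n\le n'$. The next lemma is a variant of \cite[Proposition~2.15]{BCM} and of the filtration in \cite[Section~5]{Sos}.

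\begin{lem}\label{lem:filtration}
The functor $\colim_{n<\infty}\sN_n\to\sN$ is an equivalence.
\end{lem}
\begin{proof}
It suffices to compare the endomorphism spectra of the generators. In $\sN_n$ this spectrum is $\maps(B_n,\bbS)$, where $B_n=\bbS\otimes_{\bbS[t]/t^n}\bbS$. Giving $t$ weight $1$, we get a decomposition of $B_n$ into connective spectra $B_n(w)$, and the homology of $B_n$ is $\mathrm{Tor}^{\bbZ[t]/t^n}(\bbZ,\bbZ)$. So for $2\le n<\infty$ we have $B_n(jn+i)\simeq\bbS^{2j+i}$ when $j\ge0$ and $i\in\{0,1\}$, and the other weights vanish.

The map $B_\infty\to B_n$ is the inclusion of the weights $0$ and $1$. In a weight $w\ge2$ the map $B_{2n}\to B_n$ either has zero source or is a map $\bbS^{2j+i}\to\bbS^{4j+i}$ with $j\ge1$. Hence it is null on the sum of these weights, and $\colim_n\maps(B_n,\bbS)\simeq\maps(B_\infty,\bbS)$.
\end{proof}

\begin{constr}\label{constr:beta}
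Put $\sY=\Perf_{k[s]}$ and $\sD_n=\Perf_{k[z]/z^n}$, with base change functors $r\colon\sD_{n'}\to\sD_n$. For $V\in\sN_n$ the perfect $k[s]$-module $V\otimes k[s]$ carries an action of $k[z]/z^n$ through $z\mapsto st$. This gives pairings
\[
\sD_n\times\sN_n\to\sY,\qquad\langle M,V\rangle:=M\otimes_{k[z]/z^n}(V\otimes k[s]),
\]
which are $k$-linear in $M$. The maps $z\mapsto st$ come from maps of pointed monoids that are strictly compatible for $1\le n\le\infty$. So there are coherent equivalences $\langle M,fV\rangle\simeq\langle rM,V\rangle$. By Lemma~\ref{lem:filtration} we obtain a functor
\[
\Phi\colon\varprojlim_{n<\infty}\sD_n\to\varprojlim_{n<\infty}\Funex(\sN_n,\sY)\simeq\Funex(\sN,\sY),
\]
whose restriction to $\sD_\infty$ is the pairing for $n=\infty$.

The functor $\Phi$ sends the unit object to $\iota\colon V\mapsto V\otimes k[s]$. On endomorphisms it induces a ring map $\pi_0(k)[\![z]\!]\to\pi_0\mathrm{End}(\iota)$ with $z\mapsto st$. Thus a unit $u\in\pi_0(k)[\![z]\!]$ acts on the functor $\sC\otimes\sN\to\sC\otimes_k\sY=\sC[s]$ induced by $\iota$. We define
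\[
\beta(u)\colon\Sigma E(\sC\otimes\sN)\xrightarrow{[\Phi(u)]}E(\sC[s])\to NE(\sC).
\]
\end{constr}

\subsection{}\label{ssec:beta}
Two properties are immediate from the construction.
\begin{enumerate}
\item We have $\beta(uv)=\beta(u)+\beta(v)$.
\item The restriction of $\beta(u)$ to $\Sigma E(\sC\otimes\sN_n)$ factors through
\[
[u]\colon\Sigma E(\sC\otimes\sN_n)\to E((\sC\otimes\sN_n)[z]/z^n).
\]
In particular, it is null if $u\equiv1$ modulo $z^n$.
\end{enumerate}

\subsection{}\label{ssec:rho}
Fix $E$ and $\sC$. For $\sA\in\Cat$ put
\[
H(\sA):=\maps(E(\sC\otimes\sA),NE(\sC)).
\]
This contravariant functor turns exact sequences into fiber sequences. Lemma~\ref{lem:action} and the evaluation functor $\sA\otimes\Funex(\sA,\sY)\to\sY$ give a map
\[
\rho\colon K(\Funex(\sA,\sY))\to H(\sA),
\]
natural in $\sA$. For $\sA=\sN$ it sends the $K_1$-class of $\Phi(u)$ to $\beta(u)$.

\begin{prop}\label{prop:section}
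For every $k$-localizing invariant $E$, the map $\beta(1-z)\colon\Sigma E(\sC\otimes\sN)\to NE(\sC)$ has a section.
\end{prop}
\begin{proof}
We use the Kronecker quiver as a model of the projective line. Let $\sB$ be the $\infty$-category of diagrams $x_0,x_1\colon V_0\rightrightarrows V_1$ of finite spectra. Then $\mathrm{Ind}(\sB)$ consists of all such diagrams of spectra. Embed $\sN$ fully faithfully in $\sB$ by taking $x_0=\id$ and $x_1=t$.

The generator of $\sN$ corepresents the functor $\Fib(x_1)$. Hence the right orthogonal of $\sN$ in $\mathrm{Ind}(\sB)$ consists of the diagrams with $x_1$ invertible. We identify it with $\Mod_{\bbS[s]}$ by taking $x_0=s$ and $x_1=\id$. The left adjoint of its inclusion is
\[
q(V)=\Cofib\big(x_0-sx_1\colon V_0\otimes\bbS[s]\to V_1\otimes\bbS[s]\big).
\]
Passing to compact objects, we get an exact sequence
\[
\sN\to\sB\xrightarrow{q}\Perf_{\bbS[s]},
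\]
and therefore a boundary map $\partial\colon E(\sC[s])\to\Sigma E(\sC\otimes\sN)$. We claim that $\beta(1-z)\circ\partial$ is the projection $E(\sC[s])\to NE(\sC)$, up to sign. This suffices, because the projection has a section.

Consider the functors $G_i\colon\sB\to\sY$, $V\mapsto V_i\otimes k[s]$, and the transformations
\[
a=x_0,\quad b=x_0-sx_1\colon G_0\to G_1.
\]
On $\sN$ both are invertible, and $a^{-1}b=1-st=\Phi(1-z)$. So their cofibers lie in the thick subcategory $\Funex(\Perf_{\bbS[s]},\sY)$ of $\Funex(\sB,\sY)$. Let $\sQ$ be the idempotent completion of the quotient by this subcategory. Restriction to $\sN$ factors through $\sQ$, so $\rho$ gives a map of fiber sequences
\[
\begin{tikzcd}
K(\Funex(\Perf_{\bbS[s]},\sY))\arrow[r]\arrow[d]&K(\Funex(\sB,\sY))\arrow[r]\arrow[d]&K(\sQ)\arrow[d]\\
H(\Perf_{\bbS[s]})\arrow[r]&H(\sB)\arrow[r]&H(\sN).
\end{tikzcd}
\]
The automorphism $a^{-1}b$ is defined in $\sQ$, and its class in $K_1(\sQ)$ maps to $\beta(1-z)$. By the usual index formula, the boundary of this class in the top row is $\pm([\Cofib b]-[\Cofib a])$. The boundary in the bottom row is precomposition with $\partial$. Hence
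\[
\beta(1-z)\circ\partial=\pm\big(\rho[\Cofib b]-\rho[\Cofib a]\big).
\]
By the formula for $q$, the functor $\Cofib b$ corresponds to the base change $\Perf_{\bbS[s]}\to\sY$. So $\rho[\Cofib b]$ is the projection. The functor $\Cofib a=\Cofib(x_0)\otimes k[s]$ corresponds to a functor that factors through $\Perf_\bbS\to\sY$. The map that it induces factors through $E(\sC)\to E(\sC[s])$, so $\rho[\Cofib a]=0$.
\end{proof}

\begin{cor}\label{cor:finitary}
For a finitary $k$-localizing invariant $E$ the following are equivalent:
\begin{enumerate}
\item $E$ is $\bbA^1$-invariant;
\item $E(\sC[z]/z^n)\to E(\sC)$ is an equivalence for all $\sC$ and all $n<\infty$;
\item $[1-z]\colon\Sigma E(\sC)\to E(\sC[z]/z^n)$ is zero on homotopy groups for all $\sC$ and all $n<\infty$.
\end{enumerate}
\end{cor}
\begin{proof}
Lemma~\ref{lem:contraction} shows that (1) implies (2). Since $1-z$ becomes $1$ at $z=0$, (2) implies (3). Assume (3). By Lemma~\ref{lem:filtration}, every class in $\pi_*E(\sC\otimes\sN)$ comes from some $\pi_*E(\sC\otimes\sN_n)$. So $\beta(1-z)$ is zero on homotopy groups by \ref{ssec:beta}(2). Proposition~\ref{prop:section} now gives $NE(\sC)\simeq0$.
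\end{proof}

\section{Inverting an integer}\label{sec:integers}

Let $\sT_m\subset\Perf_\bbS$ be the thick subcategory generated by $\bbS/m$. For every $\sC$ there is an exact sequence
\begin{equation}\label{eq:torsion}
\sC\otimes\sT_m\to\sC\to\sC[\tfrac1m].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(1) We have $\sC\simeq\sC[\frac1m]$. Replace $E$ by the $\bbS[\frac1m]$-localizing invariant $E(\sC\otimes-)$. This reduces us to the case $k=\bbS[\frac1m]$. The binomial series $u=(1-z)^{1/m}$ has coefficients in $\bbZ[\frac1m]$, so $\beta(1-z)=m\beta(u)$. Let $\sigma$ be the section from Proposition~\ref{prop:section}. Then $m\cdot\beta(u)\sigma$ is the identity of $NE(\sC)$, so $m$ acts invertibly.

(2) By (1) and \eqref{eq:torsion}, we have to show that $NE(\sC\otimes\sT_m)[\frac1m]\simeq0$. We check condition (3) of Corollary~\ref{cor:finitary} for the finitary $\bbS$-localizing invariant
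\[
\sA\mapsto E(\sC\otimes\sA\otimes\sT_m)[\tfrac1m].
\]
Write $\sT_m=\Perf_R$ with $R=\mathrm{End}(\bbS/m)$, and write $R$ as a filtered colimit of compact $\mathbb{E}_1$-rings $R_i$. Every class in $\pi_*E(\sC\otimes\sA\otimes R)$ comes from some $R_i$. So it suffices to show that the automorphism $1-z$ of the functor
\[
g\colon\Perf_{R_i}\to\Perf_{R\otimes\bbS[z]/z^n}
\]
has order dividing a power of $m$.

The fiber of the multiplication $R_i\otimes R_i\to R_i$ corepresents derivations \cite[Theorem~7.3.5.1]{HA}. Since $R_i$ is a compact ring, it follows that $R_i$ is a compact bimodule over itself. Now $\mathrm{End}(g)$ is the spectrum of bimodule maps from $R_i$ to $R\otimes\bbS[z]/z^n$, and $R[\frac1m]\simeq0$. Therefore $\mathrm{End}(g)[\frac1m]\simeq0$, that is, $m^N=0$ in $\pi_0\mathrm{End}(g)$ for some $N$. The subring generated by $z$ is thus a quotient of $(\bbZ/m^N)[z]/z^n$. In the latter ring $1-z$ lies in the group $1+(z)$, which has order $m^{N(n-1)}$.
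\end{proof}

\begin{rem}
Part (1) holds for localizing invariants with values in any stable $\infty$-category. It suffices to apply it to $\maps(X,E(-))$ for all objects $X$ of the target.
\end{rem}

\section{Curves on K-theory}\label{sec:curves}

Here we prove Theorem~\ref{thm:B}. If $E$ is not finitary, we cannot compute $E(\sC\otimes\sN)$ as a colimit over $n$. Instead we form the mapping telescope before applying $E$. To analyze it we use the following form of the Eilenberg swindle.

\begin{lem}\label{lem:swindle}
Let $G^1=\id,G^2,G^3,\dots$ and $\gr^1,\gr^2,\dots$ be exact endofunctors of $\sA\in\Cat$. Suppose that there are fiber sequences $G^{j+1}\to G^j\to\gr^j$ for all $j$, or fiber sequences $\gr^j\to G^j\to G^{j+1}$ for all $j$. Suppose also that $G=\bigoplus_{j\ge2}G^j$ and $\bigoplus_{j\ge1}\gr^j$ exist objectwise. Then every localizing invariant sends $\bigoplus_j\gr^j$ to the identity.
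\end{lem}
\begin{proof}
Summing the fiber sequences shows that $\id\oplus G$ is an extension of $G$ and $\bigoplus_j\gr^j$, in one order or the other. Apply additivity and cancel $G$.
\end{proof}

\begin{prop}\label{prop:retract}
For every $k$-localizing invariant $E$, the spectrum $NE(\sC)$ is a retract of $\Cur_\infty(k)\otimes E(\sC\otimes\sN)$.
\end{prop}
\begin{proof}
We use the notation of \ref{ssec:rho}. We will construct a map $\Cur_\infty(k)\to H(\sN)$ whose image on $\pi_1$ contains $\beta(1-z)$. Then $\beta(1-z)$ factors through $\Cur_\infty(k)\otimes E(\sC\otimes\sN)$, and we conclude by Proposition~\ref{prop:section}.

{\it Step 1: the telescope.} Let $\sL$ be the $\infty$-category of sequences $V_n\in\sN_n$, $n\ge1$, with maps $\varphi_n\colon fV_n\to V_{n+1}$ that are invertible for $n\gg0$. Let $\sR\subset\sL$ consist of the sequences that are eventually zero. Taking the eventual value gives a sequence $\sR\to\sL\to\sN$.

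Let $\sL_N\subset\sL$ be defined by requiring $\varphi_n$ to be invertible for $n\ge N$. The functor $\sL_N\to\sN_N$, $V\mapsto V_N$, has a fully faithful left adjoint, so
\[
\sR\cap\sL_N\to\sL_N\to\sN_N
\]
is exact. Passing to the colimit over $N$ and using Lemma~\ref{lem:filtration}, we see that $\sR\to\sL\to\sN$ is exact.

The functor $\bigoplus_n\sN_n\to\sR$ given by $\varphi_n=0$ has a retraction, which forgets the maps $\varphi_n$. Let $G^j\colon\sR\to\sR$ replace the terms of index $<j$ by zero, and let $\gr^j$ keep only the $j$-th term. On each object almost all $G^j$ vanish, so Lemma~\ref{lem:swindle} applies. It shows that the two functors between $\bigoplus_n\sN_n$ and $\sR$ become mutually inverse under $E(\sC\otimes-)$. We obtain a fiber sequence
\begin{equation}\label{eq:telescope}
H(\sN)\to H(\sL)\to H\Big(\bigoplus_n\sN_n\Big).
\end{equation}

{\it Step 2: the lax limit.} Let $\sM$ be the $\infty$-category of sequences $M_n\in\sD_n$ with arbitrary maps $\psi_n\colon rM_{n+1}\to M_n$. Consider the functor
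\[
\kappa\colon\sM\to\prod_n\sD_n,\qquad M\mapsto(\Cofib\psi_n)_n.
\]
Its kernel is $\varprojlim\sD_n$. Define truncation functors $G^j$ and $\gr^j$ on $\sM$ as in Step~1. Their sums exist because they are finite in each position $n$. By Lemma~\ref{lem:swindle}, the forgetful functor $\sM\to\prod_n\sD_n$ is an equivalence on K-theory.

K-theory commutes with products of stable $\infty$-categories \cite[Theorem~1.3]{KW}, so $K(\sM)\simeq\prod_nK(\sD_n)$. By additivity, the $n$-th component of $K(\kappa)$ is $\mathrm{pr}_n-r\circ\mathrm{pr}_{n+1}$. Hence
\[
\Fib K(\kappa)\simeq\varprojlim_nK(\sD_n).
\]
All of this is natural in the tower $(\sD_n)$. Compare with the constant tower $\Perf_k$ by setting $z=0$. The class of $1-z$ in $K_1(\varprojlim\sD_n)$ maps to zero in $K_1(k)$. So its image in $\pi_1\Fib K(\kappa)$ lifts to $\pi_1$ of
\[
\Fib\Big(\varprojlim_nK(\sD_n)\to K(k)\Big)=\Cur_\infty(k).
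\]

{\it Step 3: the pairing.} For $M\in\sM$ and $V\in\sL$ take the colimit in $\Mod_{k[s]}$ of the zigzag
\[
\langle M_1,V_1\rangle\xleftarrow{\psi_1}\langle M_2,fV_1\rangle\xrightarrow{\varphi_1}\langle M_2,V_2\rangle\xleftarrow{\psi_2}\langle M_3,fV_2\rangle\xrightarrow{\varphi_2}\cdots.
\]
Almost all $\varphi_n$ are invertible, so this is the colimit of a finite part of the diagram and lies in $\sY$. If all $\psi_n$ are invertible, it is the eventual value of $\langle M_n,V_n\rangle$, which is $\Phi(M)$ applied to the eventual value of $V$. If $V$ is concentrated in position $j$, it is $\langle\Cofib\psi_j,V_j\rangle$. These identifications are natural in $M$ and $V$, so we get a commutative diagram
\[
\begin{tikzcd}
\varprojlim\sD_n\arrow[r]\arrow[d,"\Phi"]&\sM\arrow[r,"\kappa"]\arrow[d]&\prod_n\sD_n\arrow[d]\\
\Funex(\sN,\sY)\arrow[r]&\Funex(\sL,\sY)\arrow[r]&\Funex(\bigoplus_n\sN_n,\sY).
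\end{tikzcd}
\]
Both horizontal composites are zero functors. The space of zero functors is contractible, so the diagram is automatically compatible with the nullhomotopies. Apply $K$ and then $\rho$. By \eqref{eq:telescope}, the map $\rho\circ K(\Phi)$ factors as
\[
K(\varprojlim\sD_n)\to\Fib K(\kappa)\to H(\sN).
\]
It sends the class of $1-z$ to $\beta(1-z)$. By Step~2, the composite $\Cur_\infty(k)\to\Fib K(\kappa)\to H(\sN)$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $F\otimes\Cur_\infty(k)\simeq0$, then $F\otimes NE(\sC)\simeq0$ by Proposition~\ref{prop:retract}.

Suppose next that $F\otimes\Cur_n(k)\simeq0$ for all $n<\infty$ and that $E$ is finitary. The class of $1-z$ lies in the summand $\pi_1\Cur_n(k)$ of $K_1(k[z]/z^n)$. By Lemma~\ref{lem:action}, the map $[1-z]\colon\Sigma E(\sC)\to E(\sC[z]/z^n)$ factors through $\Cur_n(k)\otimes E(\sC)$. So it vanishes after tensoring with $F$, and Corollary~\ref{cor:finitary} applies to $F\otimes E$.

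For the converses consider the $k$-localizing invariants
\[
\Cur_n(\sC)=\Fib\big(K(\sC[z]/z^n)\to K(\sC)\big)\quad(n<\infty),\qquad\Cur_\infty(\sC)=\varprojlim_n\Cur_n(\sC).
\]
They are finitary for $n<\infty$. The compatible ring maps $z\mapsto sz$ induce $h\colon\Cur_n(k)\to\Cur_n(k[s])$ for all $n\le\infty$, with $\ev_1h\simeq\id$ and $\ev_0h\simeq0$. If $F\otimes\Cur_n$ is $\bbA^1$-invariant, these two composites agree after tensoring with $F$, by Lemma~\ref{lem:contraction}. Hence $F\otimes\Cur_n(k)\simeq0$.
\end{proof}

\section{Coefficients over a connective base}\label{sec:connective}

In this section $k$ is connective and nonzero.

\subsection{}\label{ssec:inputs}
We rely on the following theorems.
\begin{enumerate}
\item For a connective ring spectrum $R$, the fiber of $K(R)\to K(\pi_0R)$ agrees modulo $p$ with the corresponding fiber for $TC$. Rationally it agrees with the corresponding fiber for $\Sigma HC(-\otimes\bbQ)$ \cite{DGM,Goo}.
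\item The functor $TC/p$ preserves sifted colimits of connective ring spectra \cite[Corollary~2.15]{CMM}. The fiber of $K/p\to TC/p$ sends $R\to R/I$ to an equivalence for every henselian pair $(R,I)$ \cite[Theorem~A]{CMM}.
\item The map $K(\bbZ)/p\to(K(\bbZ)/p)[v_1^{-1}]$ has bounded above fiber. This is the Quillen--Lichtenbaum theorem, a consequence of the work of Voevodsky and Rost (see \cite{RO}).
\item For $n\ge1$ and any ring spectrum $R$, the map $R\to L_{T(n-1)\oplus T(n)}R$ induces an equivalence on $L_{T(n)}K$ \cite[Purity Theorem]{LMMT}.
\item For $n\ge1$ and a $p$-local commutative ring spectrum $R$, one has $T(n)\otimes K(R)\simeq0$ if and only if $T(n-1)\otimes R\simeq0$. This combines (4) with \cite{Hahn} and the redshift theorem of \cite{BSY}.
\end{enumerate}

\begin{lem}\label{lem:KZ}
Let $X$ be a retract of a $K(\bbZ)$-module. Suppose that $X\otimes\bbQ\simeq0$, and that $X\otimes\bbF_p\simeq0$ and $X\otimes T(1)\simeq0$ at every prime $p$. Then $X\simeq0$.
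\end{lem}
\begin{proof}
The spectrum $X$ is a retract of $X\otimes K(\bbZ)$, which is rationally trivial. So it suffices to show that $X\otimes K(\bbZ)/p\simeq0$. The fiber in \ref{ssec:inputs}(3) is bounded above and $p$-power torsion, so it lies in the localizing subcategory generated by $\bbF_p$. The target there is $K(\bbZ)\otimes\bbS/p[v_1^{-1}]$. Both vanish after tensoring with $X$.
\end{proof}

\begin{lem}\label{lem:fields}
Let $P$ be one of $\bbQ$, $\bbF_p$, $T(1)$, and suppose that $P\otimes k\simeq0$. Then $P\otimes E$ is $\bbA^1$-invariant for every finitary $E$.
\end{lem}
\begin{proof}
For $P=\bbQ$, some positive integer vanishes in $\pi_0(k)$, and we use Theorem~\ref{thm:A}(2). For $P=\bbF_p$, connectivity shows that $p$ is invertible in $\pi_0(k)$, and we use Theorem~\ref{thm:A}(1).

For $P=T(1)$, the rings $k[z]/z^n$ are $T(1)$-acyclic. So \ref{ssec:inputs}(4) gives
\[
T(1)\otimes\Cur_n(k)\simeq T(1)\otimes\Cur_n(k[\tfrac1p]).
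\]
The right-hand side vanishes, because $\Cur_n(k[\frac1p])/p\simeq0$ by Theorem~\ref{thm:A}(1) and Lemma~\ref{lem:contraction}. Now apply Theorem~\ref{thm:B}(2).
\end{proof}

The next lemma is a form of the known behavior of $K$ and $TC$ under $\bbA^1$-localization (compare \cite{CK,Elm}).

\begin{lem}\label{lem:simplices}
Let $R$ be a connective commutative $k$-algebra. Regard $K$ and $TC$ as $k$-localizing invariants.
\begin{enumerate}
\item If $F\otimes TC/p$ is $\bbA^1$-invariant, then $F\otimes TC(R)/p\simeq0$.
\item If $F\otimes K$ is $\bbA^1$-invariant, then $F\otimes K(R)\to F\otimes K(\pi_0R)$ is an equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
Let $R_\bullet$ be the two-sided bar construction for the maps $\ev_0,\ev_1\colon R[s]\to R$. It is a simplicial commutative $R$-algebra with $R_n=R[s_1,\dots,s_n]$. Its realization is $R\otimes_{R[s]}R$, which vanishes because $0=s=1$ in it. For the same reason $|\pi_0R_\bullet|\simeq0$. Any $\bbA^1$-invariant $k$-localizing invariant $G$ satisfies $G(R)\simeq|G(R_\bullet)|$, and likewise for $\pi_0R$.

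By \ref{ssec:inputs}(2) we have $|TC(R_\bullet)/p|\simeq0$, which proves (1). For (2) it suffices to show that the realization of $\Fib(K(R_\bullet)\to K(\pi_0R_\bullet))$ vanishes. By \ref{ssec:inputs}(1), this holds modulo every prime and rationally, since both $TC/p$ and $HC(-\otimes\bbQ)$ preserve realizations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We begin with (2). Suppose that $F\otimes E$ is $\bbA^1$-invariant for all finitary $E$. The weight one summand of $THH(k[s])$ is $THH(k)\otimes S^1_+$, and $k$ is a retract of it. Taking $E=THH$, we get $F\otimes k\simeq0$. The condition on K-theory follows from Lemma~\ref{lem:simplices}(2).

Conversely, assume the two conditions. Let $E$ be finitary and put $X=F\otimes NE(\sC)$. By Remark~\ref{rem:module}, $X$ is a retract of
\[
K(k)\otimes X\simeq K(\pi_0(k))\otimes X,
\]
which is a $K(\bbZ)$-module. Let $P$ be one of $\bbQ$, $\bbF_p$, $T(1)$. Since $F\otimes k\simeq0$, the K\"unneth formula shows that $P\otimes F\simeq0$ or $P\otimes k\simeq0$. Here we use that $T(1)$ has the same acyclics as the first Morava K-theory, by the height one telescope theorem of Mahowald and Miller. In both cases $P\otimes X\simeq0$, in the second by Lemma~\ref{lem:fields}. So $X\simeq0$ by Lemma~\ref{lem:KZ}.

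We turn to (1). Suppose that $F\otimes E$ is $\bbA^1$-invariant for all $E$. The classes of $1-z$ in $\pi_1\Cur_n(k)$ are compatible, so they lift to $\pi_1\Cur_\infty(k)$. Taking determinants shows that any lift has infinite order, since $(1-z)^m\ne1$ in $\pi_0(k)[z]/z^{m+1}$. Thus $\Cur_\infty(k)\otimes\bbQ\not\simeq0$, and Theorem~\ref{thm:B}(1) forces $F\otimes\bbQ\simeq0$.

Let $p$ be a prime. If it is invertible in $\pi_0(k)$, then $k^\wedge_p\simeq0$ and there is nothing to prove. Otherwise $\bbF_p\otimes k\not\simeq0$, so $F\otimes k\simeq0$ implies $F\otimes\bbF_p\simeq0$. The ring $\pi_0(k^\wedge_p)$ is derived $p$-complete, hence henselian along $p$. By \ref{ssec:inputs}(1) and (2), the fiber of
\[
K(k^\wedge_p)/p\to TC(k^\wedge_p)/p
\]
agrees with the same fiber for the $\bbF_p$-algebra $\pi_0(k^\wedge_p)/p$. It is therefore of the form $M/p$ for a $K(\bbF_p)$-module $M$. By Quillen's computation $K(\bbF_p)/p\simeq\bbF_p$, it is a retract of $\bbF_p\otimes M$, so it is killed by $F$. The target is killed by $F$ by Lemma~\ref{lem:simplices}(1). Hence $F/p\otimes K(k^\wedge_p)\simeq0$.

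Conversely, assume the conditions in (1), and let $E$ be arbitrary. Since $F\otimes\bbQ\simeq0$, it suffices to show that $F/p\otimes NE(\sC)\simeq0$ for every $p$. By \eqref{eq:torsion} and Theorem~\ref{thm:A}(1), we may replace $\sC$ by $\sC'=\sC\otimes\sT_p$. The map $k\to k^\wedge_p$ becomes an equivalence after tensoring with $\mathrm{End}(\bbS/p)$, so $\sC'\simeq\sC'\otimes_kk^\wedge_p$. By Remark~\ref{rem:module}, $NE(\sC')$ is a retract of $K(k^\wedge_p)\otimes NE(\sC')$, which is killed by $F/p$.
\end{proof}

\begin{rem}
The last argument applies equally to $E$ in place of $NE$. So the conditions of Theorem~\ref{thm:C}(1) imply that $F/p\otimes E(\sC)\simeq F/p\otimes E(\sC[\frac1p])$. In this sense Theorem~\ref{thm:A}(1) accounts for every coefficient spectrum that works for all localizing invariants.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{cor:table}]
The invariant $L_{T(n)}E$ is $\bbA^1$-invariant exactly when $T(n)\otimes E$ is. The right column follows from Theorem~\ref{thm:C}(1) and from \ref{ssec:inputs}(5) for $R=k^\wedge_p$.

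In the left column, for $n\le1$ the condition is necessary by Theorem~\ref{thm:C}(2). It is sufficient by Theorem~\ref{thm:A}(2) and Lemma~\ref{lem:fields}. For $n\ge2$ it is sufficient by the right column. For necessity, Theorem~\ref{thm:C}(2) gives $T(n)\otimes K(k)\simeq T(n)\otimes K(\pi_0(k))$, and this vanishes by Lemma~\ref{lem:KZ}. Then the $K(k)$-module $K(k^\wedge_p)$ is $T(n)$-acyclic too, and \ref{ssec:inputs}(5) applies.
\end{proof}

\section{Square-zero extensions detect \texorpdfstring{$\mathbb{A}^1$}{A1}-invariance}\label{sec:square-zero}

\subsection{}\label{ssec:LTKK}
We need two results which hold for every localizing invariant $G$ on $\Cat$.
\begin{enumerate}
\item Land and Tamme \cite[Theorem~D]{LT} show that there is a square of $\mathbb{E}_1$-rings
\[
\begin{tikzcd}
\bbS\oplus\bbS^{e-1}\arrow[r]\arrow[d]&\bbS\arrow[d]\\
\bbS\arrow[r]&{\bbS[x_e]}
\end{tikzcd}
\]
which $G$ sends to a cartesian square.
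\item Let $\bbZ$ act on $\sA\in\Cat$ through an autoequivalence $\theta$. Kirstein and Kremer \cite[Theorem~A]{KK} show that the assembly map
\[
G(\sA)_{h\bbZ}=\Cofib\big(1-G(\theta)\big)\to G(\sA_{h\bbZ})
\]
is split injective.
\end{enumerate}

Let $c$ be the $\mathbb{E}_1$-automorphism $s\mapsto-s$ of $\bbS[s]$. It acts on $NE(\sC)$, and $c^2\simeq\id$.

\begin{lem}\label{lem:periodic}
Suppose that $E(\sC)\to E(\sC\otimes\bbS[x_e])$ is an equivalence for all $\sC$. If $e$ is even, then $NE(\sC)\simeq0$. If $e$ is odd, then $1+c$ acts invertibly on $NE(\sC)$.
\end{lem}
\begin{proof}
The group $\bbZ$ is the free grouplike $\mathbb{E}_1$-space on one generator. So $j\mapsto\bbS^{ej}$ is a monoidal functor, and it defines a $\bbZ$-graded $\mathbb{E}_1$-ring $\Lambda=\bigoplus_{j\in\bbZ}\bbS^{ej}$. This ring has a unit $v$ of degree $e$ and weight $1$. Put $R=\Lambda\otimes\bbS[x_e]$, where $x$ also has weight $1$.

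The weight zero part of $R$ is a sum of spheres generated by the powers of $s=v^{-1}x$. It is therefore the free $\mathbb{E}_1$-ring $\bbS[s]$. Since $v$ is a unit, the $\infty$-category of perfect graded $R$-modules is generated by $R$ and is equivalent to $\Perf_{\bbS[s]}$. Under this equivalence, the shift of weights $\theta$ is $\Sigma^{\pm e}$ composed with base change along conjugation by $v$. We have
\[
vsv^{-1}=xv^{-1}=(-1)^es,
\]
and this determines the automorphism of the free ring $\bbS[s]$ up to homotopy. Hence $\theta$ acts on $NE(\sC)$ as $\id$ if $e$ is even and as $-c$ if $e$ is odd.

For any $\bbZ$-graded ring, the perfect modules are the homotopy orbits of the perfect graded modules under the shift of weights. The graded map $R\to\Lambda$, $x\mapsto0$, thus gives a commutative square
\[
\begin{tikzcd}
{E(\sC[s])_{h\bbZ}}\arrow[r]\arrow[d,"\ev_0"']&E(\sC\otimes R)\arrow[d]\\
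E(\sC)_{h\bbZ}\arrow[r]&E(\sC\otimes\Lambda)
\end{tikzcd}
\]
whose horizontal maps are assembly maps. The right map is an equivalence, by the hypothesis for $\sC\otimes\Lambda$. The top map is split injective by \ref{ssec:LTKK}(2). So the left map is injective on homotopy groups. It also has a section induced by $\Lambda\to R$, so it is an equivalence. Therefore $NE(\sC)_{h\bbZ}\simeq0$, which means that $1-\theta$ is invertible on $NE(\sC)$. This operator is $0$ for even $e$ and $1+c$ for odd $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Put $e=d+1$. By \ref{ssec:LTKK}(1), the condition in the theorem is equivalent to the hypothesis of Lemma~\ref{lem:periodic}. By Lemma~\ref{lem:contraction}, it holds if $E$ is $\bbA^1$-invariant. For odd $d$ the converse is Lemma~\ref{lem:periodic}.

It remains to prove the converse for even $d$ and finitary $E$. We know that $1+c$ is invertible on $NE(\sC)$, and $(1+c)(1-c)=0$. So $c$ acts as the identity and $2$ acts invertibly.

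For $m\ge1$ let $g_\pm$ be the $\mathbb{E}_1$-endomorphism $s\mapsto\pm s^m$ of $\bbS[s]$. Since $g_-\simeq g_+c$, these two maps act in the same way on $NE(\sC)$. Let $\mathcal{F}_m\colon\sN\to\sN$ be restriction along $t\mapsto t^m$. Precomposing with $\mathcal{F}_m$ and extending scalars along $g_\pm$ preserves the functor $\iota$, and it turns the automorphism $1-st$ into $1\mp s^mt^m$. Hence
\[
\beta(1-z^m)=g_+\circ\beta(1-z)\circ\mathcal{F}_m=g_-\circ\beta(1-z)\circ\mathcal{F}_m=\beta(1+z^m).
\]
It follows that $\beta(1-z^{2m})=2\beta(1-z^m)$, and by induction
\[
2^j\beta(1-z)=\beta(1-z^{2^j}).
\]
The right-hand side vanishes on $\Sigma E(\sC\otimes\sN_{2^j})$ by \ref{ssec:beta}(2). Since $2$ is invertible on the target, so does $\beta(1-z)$. As $E$ is finitary, Lemma~\ref{lem:filtration} shows that $\beta(1-z)$ is zero on homotopy groups. By Proposition~\ref{prop:section}, $NE(\sC)\simeq0$.
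\end{proof}

Note that $\bbS\oplus\bbS^0\simeq\bbS[z]/z^2$ as $\mathbb{E}_1$-rings, because both are obtained from the graded ring $\bbS[z]$ by discarding the weights above $1$. We finish by showing that this ring does not suffice to test arbitrary invariants.

\begin{exam}\label{ex:TP}
Let $k=\bbF_2$ and $E(\sC)=THH(\sC)^{tS^1}[\frac12]$. By Hesselholt and Madsen \cite[Theorem~B]{HM}, we have
\[
THH(\sC[z]/z^2)\simeq THH(\sC)\oplus\bigoplus_{w\ge1}THH(\sC)\otimes Y_w.
\]
Here $Y_w=S^{\lambda_w}\wedge(S^1/C_w)_+$ for odd $w$, where $\lambda_w$ is a complex representation of $S^1$. For even $w$, the space $Y_w$ is the cofiber of the projection $S^{\lambda_w}\wedge(S^1/C_{w/2})_+\to S^{\lambda_w}\wedge(S^1/C_w)_+$.

For odd $w$ the map $S^1\to S^1/C_w$ is a $2$-local equivalence. So the sum of the terms with odd $w$ is induced, and its Tate construction vanishes. For even $w$ the only nonzero homotopy group of $\bbZ\otimes Y_w$ is $\bbZ/2$, so $2$ acts on it by zero equivariantly. Moreover, $THH(\sC)$ is equivariantly a module over $\bbZ$ with the trivial action \cite[Section~IV.4]{NS}. So the sum of the terms with even $w$ is killed by $2$.

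Thus $E(\sC[z]/z^2)\simeq E(\sC)$ for every $\sC$. On the other hand, $E(\bbF_2[z]/z^3)\to E(\bbF_2)$ is not an equivalence by \cite[Theorem~1.1]{Hor}. By Lemma~\ref{lem:contraction}, $E$ is not $\bbA^1$-invariant.
\end{exam}

\end{document}
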